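# Kolmogorov widths of Sobolev classes in arbitrary mixed metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The exponent of decay of the Kolmogorov widths is found for every finite intersection of periodic Sobolev classes, where each derivative is bounded in its own mixed norm and the error is measured in an arbitrary mixed norm. Only precompactness is assumed. The upper and lower estimates differ by a power of the logarithm. Such a factor cannot be removed: on an open set of parameters, the widths of the usual anisotropic Sobolev class on $\mathbb T^3$ have the exact order $n^{-\theta}(\log n)^\sigma$ with $\sigma>0$. The main tool is a max–min formula for the widths of finite-dimensional sets, which covers all intersections of mixed-norm balls with any number of indices.

## 1. Introduction

This paper concerns the Kolmogorov widths of a class of periodic functions of $d$ variables given by finitely many inequalities
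$$\|\partial^{\bar r^\alpha}f\|_{L_{\bar p^\alpha}(\mathbb T^d)}\le 1,\qquad \alpha\in A. \tag{1}$$
Each derivative has its own mixed norm, and the error is measured in a further mixed norm $L_{\bar q}$.

Vasil'eva [1] treated the conditions $\|\partial_j^{r_j}f\|_{L_{p_j}}\le1$, $1\le j\le d$, with ordinary norms $L_{p_j}$ and $L_q$. Apart from limiting cases, the widths then have order $n^{-\theta}$, where $\theta$ is the minimum of a piecewise linear function. For mixed norms the answer has been known only in special ranges, even when all $\bar p^\alpha$ coincide. Galeev [2] considered cases in which all pairs $(p_j,q_j)$ are ordered in the same way. The paper [3] covers two ranges: all $q_j$ lie in $[2,\infty)$; or $p_j\le q_j\le 2$ for the first few indices and $p_j\ge q_j$ for the others.

The obstacle is finite-dimensional. The widths of $l_p$-balls were estimated by Kashin, Gluskin and Garnaev [4–6]. Balls in a mixed norm with two indices were studied by Galeev, Izaak, Vasil'eva, Dirksen and Ullrich, and Malykhin and Ryutin; see [7–10] and the survey in [11]. In [11], Malykhin and Ryutin determined when a two-index ball is rigid, that is, when subspaces of half the dimension approximate it no better in order than the zero subspace. They found that rigidity can fail even for $q_1,q_2\le2$. For intersections of balls with more indices, orders have been obtained when all $q_j\in[2,\infty)$ [12] and when $q_1=\dots=q_d\le2$ [13].

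Here all restrictions on the exponents, the number of indices and the smoothness are removed. The general estimates are sharp up to a power of the logarithm, whereas the order estimates just cited are sharp up to constants. Theorem 3 shows that a logarithm does occur.

**Definition 1.** For a subset $M$ of a normed space $X$, the Kolmogorov width is
$$d_n(M,X)=\inf_{\dim L\le n}\ \sup_{x\in M}\operatorname{dist}_X(x,L),$$
the infimum being over linear subspaces $L\subset X$.

All spaces are real, and $\log=\log_2$. For $\bar p\in[1,\infty]^d$, the norm of $L_{\bar p}=L_{\bar p}(\mathbb T^d)$ is obtained by taking the $L_{p_1}$-norm in the first variable, then the $L_{p_2}$-norm in the second, and so on. We consider distributions whose Fourier coefficients vanish when $k_1\cdots k_d=0$. For $\bar r\in\mathbb R^d$, the Weyl derivative $\partial^{\bar r}$ multiplies the coefficients by $\prod_s(ik_s)^{r_s}$. Let $W$ be the set of such distributions satisfying (1), where $A$ is finite and nonempty.

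We write $a_+=\max\{a,0\}$, $\bar a^{\bar b}=\prod_s a_s^{b_s}$ and $a_{[j]}=a_1\cdots a_j$, with $a_{[0]}=1$. Throughout,
$$\gamma_s=1/q_s,\qquad \Delta_j=\{\beta\in\mathbb R^j:\ 1/2\le\beta_1\le\dots\le\beta_j\le1\}.$$
For function classes, the constants in $\lesssim$, $\gtrsim$, $\asymp$ may depend on $\bar q$ and on the parameters of the class.

For $t,x,y\in\mathbb R^d$ and $0\le j\le d$, put
$$g=\max_{\alpha\in A}\sum_{s=1}^d\Big(r^\alpha_st_s-\frac{x_s}{p^\alpha_s}\Big),\qquad
h_j=\min_{\beta\in\Delta_j}\sum_{s\le j}\big(\beta_sy_s+(\gamma_s-\beta_s)_+t_s\big)+\sum_{s>j}\gamma_sx_s.$$
In particular, $h_0=\sum_s\gamma_sx_s$. Let
$$D=\Big\{(t,x,y):\ 0\le y_s\le x_s\le t_s\ \ (1\le s\le d),\quad \sum_s(t_s-x_s+y_s)\ge1\Big\}.$$

**Theorem 1.** *Let $d\in\mathbb N$, $\bar r^\alpha\in\mathbb R^d$ and $\bar p^\alpha,\bar q\in[1,\infty]^d$. The class $W$ is a precompact subset of $L_{\bar q}$ if and only if*
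$$g+h_0>0\quad\text{whenever } t\ne0 \text{ and } 0\le x_s\le t_s \text{ for all } s. \tag{2}$$
*In this case the number*
$$\theta=\min_D\Big(g+\max_{0\le j\le d}h_j\Big)$$
*is positive, and for some $C$ independent of $n$,*
$$n^{-\theta}\lesssim d_n(W,L_{\bar q})\lesssim n^{-\theta}(\log n)^C,\qquad n\ge2.$$

For the usual anisotropic class of large smoothness the exponent has a closed form. Given $r_s>0$, let $W^{\bar r}_{\bar p}$ be defined by $\|\partial_s^{r_s}f\|_{L_{\bar p}}\le1$, $1\le s\le d$. Put $\varkappa=(\sum_s1/r_s)^{-1}$.

**Theorem 2.** *Let $\bar p,\bar q\in[1,\infty]^d$, and suppose that*
$$\theta_*:=\varkappa\Big(1-\max_{\beta\in\Delta_d}\sum_{s=1}^d\frac{\max\{\beta_s,1/p_s\}-\max\{\beta_s,1/q_s\}}{r_s}\Big)>1.$$
*Then $n^{-\theta_*}\lesssim d_n(W^{\bar r}_{\bar p},L_{\bar q})\lesssim n^{-\theta_*}(\log n)^C$.*

In [1] and [3] the order is a pure power for parameters in general position. This is no longer true for arbitrary mixed norms.

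**Theorem 3.** *Let $d=3$, $r_2>16r_1$, $r_1>2r_3>0$, and*
$$q_1<p_1<q_3<q_2\le2,\qquad \frac1{p_1}+\frac1{p_3}>1+\frac1{q_3},\qquad \frac1{q_2}-\frac1{p_2}>\frac1{q_1}-\frac1{p_1}. \tag{3}$$
*Put*
$$\vartheta=\varkappa\Big(1-\frac{1/p_1-1/q_1}{r_1}-\frac{1/p_3-1/q_3}{r_3}\Big),\qquad
\sigma=\frac{(1/q_1-1/p_1)(1/q_3-1/2)}{1/q_1-1/q_3}>0.$$
*If $\vartheta>6$, then*
$$d_n(W^{\bar r}_{\bar p},L_{\bar q})\asymp n^{-\vartheta}(\log n)^\sigma.$$

The hypotheses hold, for example, in a neighbourhood of $1/\bar p=(0.8,\,0.2,\,0.9)$, $1/\bar q=(0.9,\,0.55,\,0.6)$, $\bar r=(30,\,500,\,10)$.

We turn to the finite-dimensional result. Let $[m]=\{1,\dots,m\}$, $I=[N_1]\times\dots\times[N_d]$ and $N=N_{[d]}$. The space $\mathbb R^I$ with the mixed norm $\|\cdot\|_{\bar q}$, the first index being innermost, is denoted by $l^{\bar N}_{\bar q}$. Its unit ball is $B^{\bar N}_{\bar q}$.

A *$j$-block*, $0\le j\le d$, is a subset of $I$ obtained by fixing the coordinates $i_{j+1},\dots,i_d$; we call $j$ its level. Thus the $0$-blocks are points. For $j\ge1$, a $j$-block consists of $N_j$ blocks of level $j-1$, its *children*.

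A nonempty convex compact set $M\subset\mathbb R^I$ is *invariant* if it is preserved by sign changes and by all permutations of $I$ that map $j$-blocks to $j$-blocks for each $j$. For integers $1\le k_s\le N_s$, let
$$\nu(\bar k)=\max\{a:\ a\,\mathbf 1_{[k_1]\times\dots\times[k_d]}\in M\}.$$
Every intersection $\bigcap_\alpha\nu_\alpha B^{\bar N}_{\bar p^\alpha}$ is invariant, and for it $\nu(\bar k)=\inf_\alpha\nu_\alpha\bar k^{-1/\bar p^\alpha}$.

For real $u_s\in[k_s,N_s]$ and $\rho\ge1$, define
$$\Psi_j(\bar k,\bar u)=\max_{\beta\in\Delta_j}\prod_{s\le j}u_s^{\beta_s}N_s^{-(\beta_s-\gamma_s)_+}\prod_{s>j}k_s^{\gamma_s},\qquad \Psi_0=\bar k^{\bar\gamma},$$
$$\Phi_\rho(\bar k)=\max\Big\{\min_{0\le j\le d}\Psi_j(\bar k,\bar u):\ k_s\le u_s\le N_s,\ \ u_{[d]}\le\rho\,k_{[d]}\Big\}.$$

**Theorem 4.** *There are $c,C>0$ depending only on $d$ such that for every invariant set $M$, every $\bar q\in[1,\infty]^d$ and $1\le n\le N/2$,*
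$$c\max_{\bar k}\nu(\bar k)\Phi_{N/n}(\bar k)\ \le\ d_n(M,l^{\bar N}_{\bar q})\ \le\ (\log 2N)^C\max_{\bar k}\nu(\bar k)\Phi_{N/n}(\bar k).$$

**Corollary 1.** *Let $E=\max_{\beta\in\Delta_d}\prod_sN_s^{(\beta_s-1/p_s)_+-(\beta_s-1/q_s)_+}$. For $1\le n\le N/2$,*
$$cE\le d_n(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})\le(\log2N)^C\,\frac Nn\,E.$$
*The relation $d_{\lfloor N/2\rfloor}(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})\asymp d_0(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})$ holds uniformly in $\bar N$ if and only if every $s$ with $p_s<q_s$ satisfies both conditions: $q_s\le2$; and $q_s\le q_t$ for all $t<s$ with $p_t>q_t$.*

For $d=2$ this is the criterion of [11].

**Remark 1.** For $d\ge3$ the intermediate terms $\Psi_1,\dots,\Psi_{d-1}$ affect the exponent. Take $\bar N=(m,m,m)$, $n=m^2$, $M=B^{\bar N}_{1,\infty,1}$ and $\bar q=(\infty,1,2)$. Then $\nu^2\Psi_1\Psi_3\le m^{3/2}$ for all admissible $\bar k,\bar u$. The choice $\bar k=(1,m,1)$, $\bar u=(\sqrt m,m,\sqrt m)$ gives $\nu\min_j\Psi_j=m^{3/4}$. So the width is $m^{3/4}$ up to logarithms, while $\Psi_0$ and $\Psi_3$ alone would give $m$.

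## 2. Auxiliary assertions

In Sections 2 and 3, constants depend only on $d$. We put $\Lambda=\log 2N$ and $K=k_{[d]}$.

A *$\bar k$-set* is a subset of $I$ obtained by choosing $k_d$ children of $I$, then $k_{d-1}$ children in each of them, and so on. It has $K$ points. A vector $\bar k$ is *dyadic* if all $k_s$ are powers of $2$. There are at most $\Lambda^d$ dyadic vectors.

By Hölder's inequality, $\log\|x\|_{\bar a}$ is a convex function of $1/\bar a$, and
$$\|x\|_{\bar a}\le\prod_sN_s^{(1/a_s-1/b_s)_+}\|x\|_{\bar b}. \tag{4}$$
With $1/q_s'=1-\gamma_s$, the distance to a subspace $L$ in $l^{\bar N}_{\bar q}$ is
$$\operatorname{dist}(x,L)=\max\{(x,z):\ z\in L^\perp,\ \|z\|_{\bar q'}\le1\}. \tag{5}$$

**Theorem A** (Kashin [4], Garnaev and Gluskin [6]). *For $T\in\mathbb N$ and $b\ge1$, there is a subspace of $\mathbb R^T$ of codimension at most $Cb\ln(2+T/b)$ on which $\|z\|_2\le\frac12b^{-1/2}\|z\|_1$.*

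If $z$ lies in this subspace and $|F|\le b$, then $\sum_{i\in F}|z_i|\le\frac12\|z\|_1$. Therefore
$$\|z\|_\infty\le b^{-1/2}\sum_{i\notin F}|z_i|. \tag{6}$$

**Theorem B** (Royen [14]). *If $\xi$ is a standard Gaussian vector and $G_1,\dots,G_m$ are closed convex sets symmetric about $0$, then $\mathsf P(\xi\in\bigcap G_i)\ge\prod\mathsf P(\xi\in G_i)$.*

For a $1$-Lipschitz function $F$, Gaussian concentration [15] gives $\mathsf P(F(\xi)\le\mathsf EF(\xi)-t)\le e^{-t^2/2}$. Taking $F$ to be the Euclidean distance to a closed set $G$ and $t=\mathsf EF(\xi)$, we get
$$\mathsf E\operatorname{dist}_2(\xi,G)\le\big(-2\ln\mathsf P(\xi\in G)\big)^{1/2}. \tag{7}$$

**Theorem C** (Chernoff, Hoeffding [16]). *If $X$ is a sum of independent indicators, or of independent hypergeometric variables, then $\mathsf P(X\ge R)\le(e\,\mathsf EX/R)^R$ for $R>0$. In particular, this probability is at most $2^{-R}$ when $R\ge6\,\mathsf EX$.*

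**Lemma 1.**

1. *If $u_j=k_j$, then $\Psi_j\le\Psi_{j-1}$. If $u_j=N_j$, then $\Psi_j\ge\Psi_{j-1}$.*
2. *$\Phi_1(\bar k)=\Psi_d(\bar k,\bar k)$, and $\Phi_\rho\le\Phi_{a\rho}\le a\Phi_\rho$ for $a\ge1$.*

**Proof.** The first inequality follows from $k_j^\beta N_j^{-(\beta-\gamma_j)_+}\le k_j^{\gamma_j}$, and it gives the formula for $\Phi_1$. For the second, take $\beta_j=1$.

A vector $\bar u$ admissible for $a\rho$ can be decreased to one admissible for $\rho$ so that $u_{[d]}$ drops by a factor at most $a$. Since $\beta_s\le1$, each $\Psi_j$ drops by a factor at most $a$. ∎

For a subspace $L\subset\mathbb R^I$, put
$$e_{\bar k}(L)=\max\Big\{K\min_{i\in S}|z_i|:\ S\text{ is a }\bar k\text{-set},\ z\in L^\perp,\ \|z\|_{\bar q'}\le1\Big\}.$$
This quantity does not increase when $L$ is enlarged, and $e_{\bar k}(L)\le\bar k^{\bar\gamma}$.

**Lemma 2.** *For an invariant set $M$,*
$$\sup_{x\in M}\operatorname{dist}(x,L)\le2^{d+2}\sum_{\bar k\ \mathrm{dyadic}}\nu(\bar k)\,e_{\bar k}(L).$$

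**Proof.** Let $x\in M$, and let $S$ be a $\bar k$-set. Then $|x|\mathbf 1_S\in M$. The admissible permutations that preserve $S$ act transitively on it. Averaging over them gives $\sum_{i\in S}|x_i|\le K\nu(\bar k)$.

Any $U\subset I$ can be partitioned into sets $U_{\bar k}$, with $\bar k$ dyadic, so that every $s$-block meeting $U_{\bar k}$ has between $k_s$ and $2k_s$ children meeting it. To do this, sort the $1$-blocks by the dyadic size of their intersection with $U$. Within each resulting part, sort the $2$-blocks by the dyadic size of the number of children meeting that part, and continue upwards. A nonempty $U_{\bar k}$ contains a $\bar k$-set and is covered by $2^d$ such sets.

Take $z$ as in (5) and apply this partition to each set $U=\{i:2^a\le|z_i|<2^{a+1}\}$, $a\in\mathbb Z$. The part $U_{\bar k}$ contributes at most $2^{a+1+d}K\nu(\bar k)$ to $(x,z)$, and it is empty unless $2^aK\le e_{\bar k}(L)$. Now sum over $a$ and $\bar k$. ∎

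## 3. Estimates for the widths of invariant sets

The lower estimate uses averaging over extreme points, in the tradition of Gluskin, and a random dual vector, as in [10]. The deletion rule in the next proof is adapted from the rounding of packing programs [17].

**Lemma 3.** *Let $\dim L\le N/2$. Let $S$ be a uniformly random $\bar k$-set, let $\xi\in\mathbb R^I$ be an independent standard Gaussian vector, and put $x=\mathbf 1_S\operatorname{sgn}\xi$. There is $z=z(S,\xi)\in L^\perp$ such that $\mathsf E(x,z)\ge K/4$ and*
$$\|z\mathbf 1_v\|_2^2\le C_1k_{[j]}\quad\text{for every }j\text{-block }v,\ \ 0\le j\le d. \tag{8}$$

**Proof.** Let $Q$ be the orthogonal projection onto $L^\perp$. Then $\operatorname{tr}Q\ge N/2$, and all row and column sums of the matrix $(Q_{li}^2)$ are at most $1$.

Fix $j$, and condition on the family of $j$-blocks that meet $S$. For $w$ in this family and any $j$-block $v$, put
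$$c_{vw}=k_{[j]}^{-1}\sum_{l\in v}\ \sum_{i\in S\cap w}Q_{li}^2.$$
The sets $S\cap w$ are independent, and each point of $w$ lies in $S$ with probability $k_{[j]}/N_{[j]}$. Hence
$$\sum_vc_{vw}\le1,\qquad\sum_w\mathsf Ec_{vw}\le1.$$

Let $T=\sqrt{8(d+1)}$. Call $w$ *bad* if for some $v$
$$\sum_{w'\ne w:\ c_{vw'}\le c_{vw}}c_{vw'}>1+T.$$
Given $S\cap w$, this sum has mean at most $1$ and variance at most $c_{vw}$. By Chebyshev's inequality, $w$ is bad with probability at most $\sum_vc_{vw}/T^2\le T^{-2}$.

Delete from $S$ the bad blocks of all levels, and call the remainder $S'$. Then $\mathsf E|S\setminus S'|\le K/8$. For a $j$-block $v$, put
$$\sigma_v=k_{[j]}^{-1}\sum_{l\in v}\sum_{i\in S'}Q_{li}^2.$$
Considering a block $w$ with the largest $c_{vw}$ among those that are not bad, we obtain $\sigma_v\le T+2$. The sum of $\sigma_v$ over the blocks of all levels is at most $(d+1)K$.

For fixed $S$, let $G$ be the set of $\eta\in\mathbb R^{S'}$ such that $Q\eta$ satisfies (8), where $C_1\ge2(T+2)$. By Markov's inequality, the condition for one block $v$ holds for $\eta=\xi\mathbf 1_{S'}$ with probability at least $1-\sigma_v/C_1\ge e^{-2\sigma_v/C_1}$. Theorem B gives
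$$\mathsf P(\xi\mathbf 1_{S'}\in G\mid S)\ge e^{-2(d+1)K/C_1}.$$

Let $\eta$ be the point of $G$ nearest to $\xi\mathbf 1_{S'}$, and put $z=Q\eta$. By (7),
$$\mathsf E(x,z)\ge\sqrt{2/\pi}\ \mathsf E\sum_{i\in S'}Q_{ii}-\sqrt K\,\mathsf E\|\eta-\xi\mathbf 1_{S'}\|_2
\ge\Big(\frac38\sqrt{\frac2\pi}-2\sqrt{\frac{d+1}{C_1}}\Big)K.$$
This exceeds $K/4$ for large $C_1$. ∎

**Proof of the lower estimate in Theorem 4.** Let $\dim L\le n$, and fix $\bar k,\bar u$ with $u_{[d]}\le KN/n$. Put
$$l_s=\min\{N_s,\lceil2k_sN_s/u_s\rceil\},\qquad\pi_s=l_s/N_s.$$
Then $l_s\ge k_s$ and $\pi_s\le3k_s/u_s$. Also $l_{[d]}\ge2n$, because either $l_{[d]}=N$ or $l_{[d]}\ge2KN/u_{[d]}$.

Choose a uniformly random $\bar l$-set $R$, and then a uniformly random $\bar k$-set $S\subset R$. Identify $R$ with $[l_1]\times\dots\times[l_d]$, and apply Lemma 3 to the restrictions to $R$ of the vectors of $L$. We obtain $z=z(R,S,\xi)\in L^\perp$, supported in $R$ and satisfying (8).

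Now average over $R$: put $\bar z=\mathsf E(z\mid S,\xi)$. Then $\bar z\in L^\perp$ and $\mathsf E(x,\bar z)\ge K/4$. We claim that
$$\|\bar z\|_{\bar q'}\lesssim K/\min_j\Psi_j(\bar k,\bar u). \tag{9}$$
Since $\nu(\bar k)x\in M$, the lower estimate will follow from (5).

Fix $S$ and $\xi$. Say that a point has *type $j$* if the smallest level of a block containing it and meeting $S$ is $j$. Let $z^{(j)}$ be the restriction of $\bar z$ to the points of type $j$.

The conditional law of $R$ is uniform on the $\bar l$-sets containing $S$. It is generated from the top down: in each chosen $s$-block, the children that meet $S$ are completed at random to $l_s$ children. A child disjoint from $S$ is thus chosen with probability at most $\pi_s$. Consequently:

- a point of type $j$ lies in $R$ with probability at most $\pi_{[j]}$;
- an $s$-block containing a point of type $j$, where $s\le j$, meets $R$ with probability at most $\pi_{s+1}\cdots\pi_j$.

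By the Cauchy–Schwarz inequality and (8), every $s$-block $v$ with $s\le j$ satisfies
$$\|z^{(j)}\mathbf 1_v\|_2\le\big(C_1\pi_{[j]}\,k_{[s]}\,\pi_{s+1}\cdots\pi_j\big)^{1/2}\lesssim k_{[j]}\prod_{t\le s}u_t^{-1/2}\prod_{s<t\le j}u_t^{-1}.$$

Consider the restriction of $z^{(j)}$ to one $j$-block, and its mixed norm with reciprocal exponents $1-\beta_1,\dots,1-\beta_j$. The last estimate bounds this norm by $Ck_{[j]}\prod_{t\le j}u_t^{-\beta_t}$ for $\beta=(\frac12,\dots,\frac12,1,\dots,1)$. These are the vertices of $\Delta_j$, so by logarithmic convexity the bound holds on all of $\Delta_j$.

Pass to the exponents $q_t'$ by (4), and minimize over $\beta$. Since $z^{(j)}$ is supported on the $j$-blocks meeting $S$, we obtain
$$\|z^{(j)}\|_{\bar q'}\lesssim k_{[j]}\min_{\beta\in\Delta_j}\prod_{t\le j}u_t^{-\beta_t}N_t^{(\beta_t-\gamma_t)_+}\prod_{t>j}k_t^{1-\gamma_t}=K/\Psi_j.$$
Summing over $j$ gives (9). ∎

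For the upper estimate we partition $I$ into cells. Partitions that move mass between blocks were used for two indices in [11]. Ours are random and hierarchical. Each cell carries a subspace from Theorem A, as in the expander construction of [18].

**Lemma 4.** *Let $m_s\in[1,N_s]$ be real, let $1\le j_0\le d$, and suppose that $m_{[j]}/k_{[j]}\le b$ for $0\le j<j_0$. Then there is a subspace $L$ with*
$$\dim L\le\Lambda^C\,\frac{bNK}{m_{[d]}},\qquad e_{\bar k}(L)\le\Lambda^Cb^{-1/2}\max_{j_0\le j\le d}\ \prod_{s\le j}m_s^{\gamma_s}\prod_{s>j}k_s^{\gamma_s}.$$

**Proof.** *Step 1: random labels.* For $1\le s\le d$, label all $(s-1)$-blocks independently as follows.

- If $m_s\ge k_s$, the label is uniform in $[\lceil N_sk_s/m_s\rceil]$.
- If $m_s<k_s$, the label is a pair $(i_s,a)$, where $i_s$ is the $s$th coordinate of the block and $a$ is uniform in $[\lceil k_s/m_s\rceil]$. In this case the children of one block have distinct labels.

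In both cases there are at most $2N_sk_s/m_s$ labels. The expected number of children of a given $s$-block with a given label is at most $m_s/k_s$.

The *address* of a block is the sequence consisting of its label and the labels of the blocks of higher levels that contain it; the $d$-block has no label. A *cell* is the set of all points with one address. There are at most $2^dNK/m_{[d]}$ addresses of points. Take $J=\lceil C\Lambda\rceil$ independent labellings, with $C$ large.

*Step 2: sizes of cells.* Fix a labelling, a block $v$ and an address of a point. Let $Z_s$ be the number of $s$-blocks in $v$ whose address agrees with it. Given the labels of levels at least $s$, the number $Z_{s-1}$ is a sum of independent indicators with mean at most $Z_sm_s/k_s$. By Theorem C and a union bound, with probability at least $3/4$ all the inequalities
$$Z_{s-1}\le6Z_sm_s/k_s+C\Lambda$$
hold simultaneously. They imply the following in every labelling.

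**(a)** If $m_s\ge k_s$, an $s$-block has at most $C\Lambda m_s/k_s$ children with a given label.

**(b)** A cell meets a $(j_0-1)$-block in at most $b':=C\Lambda b$ points.

*Step 3: removing overloads.* Let $w$ be an $s$-block, and let $F$ be a set of $k_s$ of its children. We define *tests* and a number $\mu$.

- If $m_s\ge k_s$, a test is a label, and $c\in F$ passes it if $c$ has this label. Put $\mu=1$.
- If $m_s<k_s$, a test is an $s$-block $v\ne w$, and $c\in F$ passes it if some child of $v$ has the same label as $c$. Put $\mu=m_s$.

There are at most $N$ tests. Condition on all labels except those of the children of $w$. The labels of different pairs $(c,\iota)\in F\times[J]$ are independent, and each pair passes a given test with probability at most $\mu/k_s$.

Let $H=\lceil e^3\mu+\ln(JN)\rceil$. As long as some test is passed by $H$ remaining pairs from one labelling, delete these $H$ pairs. The deleted groups are disjoint. Hence the probability that the process makes at least $a$ steps is at most
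$$\Big(JN\binom{k_s}{H}(\mu/k_s)^H\Big)^a\le e^{-aH}.$$
So more than $k_sJ/(2d)$ pairs are deleted with probability at most $e^{-k_sJ/(2d)}$. For each $s$ there are at most $N^{k_s}$ sets $F$. We may therefore fix labellings that satisfy (a), (b) and the following property.

**(c)** For every $s$ and $F$, at most $k_sJ/(2d)$ pairs are deleted.

*Step 4: the subspace.* Let $L^\perp$ consist of the vectors whose restriction to each cell of each labelling lies in the subspace of Theorem A with parameter $b'$. The bound on $\dim L$ follows.

Let $S$ be a $\bar k$-set. Apply Step 3 to every block of positive level that meets $S$, taking for $F$ its children that meet $S$. By (c), there is a labelling in which at least $K/2$ points of $S$ lie in no deleted block. Fix it.

If $m_s\ge k_s$, each label occurs fewer than $H\le C\Lambda$ times among the remaining elements of a set $F$. Colour these elements with $H$ colours so that equal labels get different colours. Taking the most frequent sequence of colours, we obtain a set $U\subset S$ of undeleted points such that $|U|\ge\Lambda^{-C}K$, and the children of any block that meet $U$ have distinct labels. It follows that distinct blocks of one level that meet $U$ have distinct addresses.

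For $i\in U$, let $\Gamma_i$ be the cell of $i$ with the $(j_0-1)$-block of $i$ removed. These sets are disjoint; let $\Omega$ be their union. For $z\in L^\perp$ with $\|z\|_{\bar q'}\le1$, (6) and (b) give
$$|U|\min_{i\in S}|z_i|\le b^{-1/2}\sum_{l\in\Omega}|z_l|\le b^{-1/2}\|\mathbf 1_\Omega\|_{\bar q}. \tag{10}$$

Write $\Omega=\bigcup_{j\ge j_0}\Omega_j$, where a point $l\in\Gamma_i$ belongs to $\Omega_j$ if $j$ is the smallest level of a block containing both $l$ and $i$. Let $v$ be an $s$-block meeting $\Omega_j$. We count its children that meet $\Omega_j$.

If $s>j$, these children meet $S$, so there are at most $k_s$ of them.

Let $s\le j$. Exactly one $s$-block $w$ meeting $U$ has the same address as $v$. Each counted child $c$ of $v$ has the label of a child $c'\ne c$ of $w$ that meets $U$. If $m_s\ge k_s$, there are at most $C\Lambda m_s$ such $c$, by (a). If $m_s<k_s$, then $v\ne w$, the map $c\mapsto c'$ is injective, and $c'$ is undeleted and passes the test $v$. Again there are at most $H\le C\Lambda m_s$ such $c$.

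Thus $\|\mathbf 1_{\Omega_j}\|_{\bar q}\le\Lambda^C\prod_{s\le j}m_s^{\gamma_s}\prod_{s>j}k_s^{\gamma_s}$, and (10) finishes the proof. ∎

The next lemma shows that this construction matches the lower estimate.

**Lemma 5.** *Let $\Phi_\rho(\bar k)<\varepsilon<\bar k^{\bar\gamma}$. Then the parameters of Lemma 4 can be chosen so that $bK/m_{[d]}\le1/\rho$ and*
$$b^{-1/2}\prod_{s\le j}m_s^{\gamma_s}\prod_{s>j}k_s^{\gamma_s}\le\varepsilon,\qquad j_0\le j\le d.$$

**Proof.** The function $\Psi_j$ is continuous and does not depend on $u_{j+1},\dots,u_d$. For $j=1,\dots,d$ in turn, let $u_j$ be the least number in $[k_j,N_j]$ for which $\Psi_j\ge\varepsilon$. It exists by Lemma 1, since $\Psi_0>\varepsilon$.

As $\varepsilon>\Phi_\rho(\bar k)$, we have $u_{[d]}>\rho K$. Let $j_0$ be the first index with $u_j>k_j$. If $u_j>k_j$, minimality gives $\Psi_j=\varepsilon$. If $u_j=k_j$, then $\Psi_j\le\Psi_{j-1}$. Hence
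$$\Psi_j(\bar k,\bar u)=\varepsilon,\qquad j\ge j_0. \tag{11}$$

Let $\bar m$ minimize $\prod_sm_s^{\gamma_s-1/2}$ subject to $1\le m_s\le N_s$ and
$$P_j:=\prod_{s>j}(m_s/u_s)\ge1,\qquad0\le j<d.$$
This is a linear program in the variables $\ln m_s$, and $\bar m=\bar u$ is feasible. Put $b=P_0$. Then $bK/m_{[d]}=K/u_{[d]}<1/\rho$. For $j<j_0$ we have $m_{[j]}/k_{[j]}=m_{[j]}/u_{[j]}=b/P_j\le b$.

Let $\omega_j\ge0$ be the Lagrange multipliers of the constraints $\ln P_j\ge0$, and put $\beta_s=\frac12+\omega_0+\dots+\omega_{s-1}$. Then $m_s$ minimizes $m^{\gamma_s-\beta_s}$ over $m\in[1,N_s]$, and $P_j^{\omega_j}=1$ for all $j$. Therefore
$$m_s^{\gamma_s}=m_s^{\beta_s}N_s^{-(\beta_s-\gamma_s)_+},\qquad b^{-1/2}=\prod_s(u_s/m_s)^{\beta_s}.$$
It follows that
$$b^{-1/2}\prod_{s\le j}m_s^{\gamma_s}=\prod_{s\le j}u_s^{\beta_s}N_s^{-(\beta_s-\gamma_s)_+}\cdot\prod_{s>j}(u_s/m_s)^{\beta_s}.$$
For $j<d$ the last product equals $P_j^{-\beta_{j+1}}\prod_{j<i<d}P_i^{-\omega_i}\le1$. Replacing $\beta_s$ by $\min\{\beta_s,1\}$ does not decrease the first product, since $u_s\le N_s$. After this replacement $(\beta_1,\dots,\beta_j)\in\Delta_j$, and the assertion follows from (11). ∎

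**Proof of the upper estimate in Theorem 4.** Let $\rho=\Lambda^{C'}N/n$. For each dyadic $\bar k$, put $\varepsilon=2\Phi_\rho(\bar k)$. If $\varepsilon\ge\bar k^{\bar\gamma}$, take $L_{\bar k}=\{0\}$. Otherwise take the subspace given by Lemmas 4 and 5. In both cases
$$\dim L_{\bar k}\le\Lambda^CN/\rho,\qquad e_{\bar k}(L_{\bar k})\le\Lambda^C\varepsilon.$$
For $C'=C+d$, the sum of these subspaces has dimension at most $n$. It remains to apply Lemma 2 and the inequality $\Phi_\rho\le\Lambda^{C'}\Phi_{N/n}$. ∎

**Proof of Corollary 1.** By Lemma 1, $\max_{\bar k}\bar k^{-1/\bar p}\Phi_1(\bar k)=E$ and $\Phi_1\le\Phi_{N/n}\le(N/n)\Phi_1$. This gives the estimates.

We have $d_0=\prod_sN_s^{(\gamma_s-1/p_s)_+}$ and
$$(\beta_s-1/p_s)_+-(\beta_s-\gamma_s)_+\le(\gamma_s-1/p_s)_+.$$
Equality holds for all $s$ precisely when $\beta_s\ge\gamma_s$ whenever $p_s>q_s$, and $\beta_s\le\gamma_s$ whenever $p_s<q_s$. Such a $\beta\in\Delta_d$ exists exactly under the stated condition, and then $E=d_0$. Otherwise, for $N_1=\dots=N_d$, the ratio $E/d_0$ is a negative power of $N$. ∎

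## 4. Proof of Theorem 1

We use the usual discretization by smooth kernels; cf. [19]. For an even real $\chi\in C_0^\infty(\mathbb R)$, put
$$\chi_{\bar N}(x)=\prod_s\sum_{k\in\mathbb Z}\chi(k/N_s)e^{ikx_s},\qquad x^l=(2\pi l_s/N_s)_{s=1}^d\quad(l\in I),$$
$$\mathcal E_{\bar N}f=\big((f*\chi_{\bar N})(x^l)\big)_{l\in I},\qquad\mathcal R_{\bar N}c=N^{-1}\sum_{l\in I}c_l\,\chi_{\bar N}(\cdot-x^l).$$
The convolution is taken with respect to the normalized measure.

On $[-\pi,\pi]^d$ we have $|\chi_{\bar N}(x)|\lesssim\prod_sN_s(1+N_s|x_s|)^{-2}$. This majorant has bounded integral, and it changes by a bounded factor under shifts of at most one grid step. Identifying vectors with step functions and using Minkowski's inequality, we get for all $\bar p\in[1,\infty]^d$
$$\|\mathcal E_{\bar N}f\|_{\bar p}\lesssim\bar N^{1/\bar p}\|f\|_{L_{\bar p}},\qquad\|\mathcal R_{\bar N}c\|_{L_{\bar p}}\lesssim\bar N^{-1/\bar p}\|c\|_{\bar p}. \tag{12}$$
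If $0\notin\operatorname{supp}\chi$, the same argument applied to the functions $(i\xi)^{\pm r_s}\chi(\xi)$ gives
$$\|\mathcal E_{\bar N}f\|_{\bar p}\lesssim\bar N^{1/\bar p-\bar r}\|\partial^{\bar r}f\|_{L_{\bar p}},\qquad\|\partial^{\bar r}\mathcal R_{\bar N}c\|_{L_{\bar p}}\lesssim\bar N^{\bar r-1/\bar p}\|c\|_{\bar p}. \tag{13}$$

Consider the invariant set
$$M_{\bar N}=\bigcap_{\alpha\in A}\bar N^{1/\bar p^\alpha-\bar r^\alpha-\bar\gamma}B^{\bar N}_{\bar p^\alpha}.$$
Write $N_s=n^{t_s}$, $N_s/k_s=n^{x_s}$ and $N_s/u_s=n^{y_s}$. For this set,
$$\nu(\bar k)\Psi_j(\bar k,\bar u)=n^{-g-h_j}. \tag{14}$$
The conditions $1\le k_s\le u_s\le N_s$ and $u_{[d]}\le KN/n$ say exactly that $(t,x,y)\in D$.

*The lower estimate.* Choose $\chi$ supported in $\{1\le|\xi|\le3\}$ with $\sum_{k\in\mathbb Z}\chi^2(\xi+k)=1$. Then $\mathcal E_{\bar N}\mathcal R_{\bar N}$ is the identity. By (13), $c\,\bar N^{\bar\gamma}\mathcal R_{\bar N}M_{\bar N}\subset W$ for some $c>0$. Together with (12), this gives
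$$d_n(W,L_{\bar q})\gtrsim d_n(M_{\bar N},l^{\bar N}_{\bar q}). \tag{15}$$
Given $(t,x,y)\in D$, take
$$N_s=2\lceil n^{t_s}\rceil,\qquad k_s=\lceil n^{t_s-x_s}\rceil,\qquad u_s=k_sn^{x_s-y_s}.$$
These values are admissible, $N\ge2n$, and (14) holds up to constants. Theorem 4 now yields $d_n(W,L_{\bar q})\gtrsim n^{-g-\max_jh_j}$.

*Necessity of (2).* Suppose that (2) fails at $(t,x)$. Define $\bar N$ and $\bar k$ by the same formulas, and let $S$ be a $\bar k$-set. The functions $c\,\nu(\bar k)\bar N^{\bar\gamma}\mathcal R_{\bar N}\mathbf 1_S$ belong to $W$. By (12) and (14), their norms in $L_{\bar q}$ are $\gtrsim1$. Their spectra leave every finite set as $n\to\infty$. Hence $W$ is not precompact.

*The upper estimate.* Assume (2). By homogeneity and compactness, $g+h_0\ge c\sum_st_s$ for some $c>0$. Thus the minimum defining $\theta$ is attained and is positive. By (14) and Lemma 2 with $L=\{0\}$,
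$$d_0(M_{\bar N},l^{\bar N}_{\bar q})\lesssim(\log2N)^dN^{-c}. \tag{16}$$

Now choose $\chi$ supported in $\{1/8<|\xi|<1/2\}$ with $\sum_{m\in\mathbb Z}\chi^2(2^{-m}\xi)=1$ for $\xi\ne0$. The rectangle rule is exact for frequencies $|k_s|<N_s$, so $\mathcal R_{\bar N}\mathcal E_{\bar N}f=f*\chi_{\bar N}*\chi_{\bar N}$. Hence
$$f=\sum_{\bar N\ \mathrm{dyadic}}\mathcal R_{\bar N}\mathcal E_{\bar N}f,\qquad f\in W.$$
By (12), (13) and (16), the series converges in $L_{\bar q}$ uniformly on $W$. So $W$ is precompact, and
$$d_{\sum n_{\bar N}}(W,L_{\bar q})\lesssim\sum_{\bar N}d_{n_{\bar N}}(M_{\bar N},l^{\bar N}_{\bar q}).$$

Take $n_{\bar N}=2n$ for $N\le n^{2\theta/c}$, and $n_{\bar N}=0$ otherwise. The terms with $N<2n$ and $n_{\bar N}=2n$ vanish. The other terms with $n_{\bar N}=2n$ are $\lesssim n^{-\theta}(\log n)^C$, by Theorem 4 and (14). By (16), the remaining terms have sum $\lesssim n^{-\theta}$. The total dimension is $\lesssim n(\log n)^d$. Rescaling $n$ and increasing $C$ gives the upper estimate. ∎

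## 5. Proof of Theorems 2 and 3

In this section $\bar N=\bar N(m)$ is given by $N_s=\lceil2^{m\varkappa/r_s}\rceil$, so that $2^m\le N\le2^{m+d}$. Put $a_s=1/p_s$ and
$$\delta_m(n)=2^{-m\varkappa}\bar N^{\bar a-\bar\gamma}\,d_n(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q}).$$
The following reduction is standard; cf. [3, 19].

**Lemma 6.** *We have $d_n(W^{\bar r}_{\bar p},L_{\bar q})\gtrsim\delta_m(n)$. Suppose that $\lambda>\omega>0$, $\tau\ge0$, and*
$$\delta_m(n)\lesssim2^{-m\lambda}m^\tau\big(N/(n+1)\big)^\omega$$
*for all large $m$ and $0\le n\le N/2$. Then $d_n(W^{\bar r}_{\bar p},L_{\bar q})\lesssim n^{-\lambda}(\log n)^\tau$.*

**Proof.** The first assertion is (15).

Let $\varphi\in C_0^\infty(-1/4,1/4)$ be even and equal to $1$ near $0$. Dyadic splitting shows that the univariate multiplier $(1-\varphi(k/N_s))(ik)^{-r_s}$ has a kernel of $L_1$-norm $\lesssim N_s^{-r_s}$. Treating one variable at a time, we get $\|f-f*\varphi_{\bar N(m)}\|_{L_{\bar p}}\lesssim2^{-m\varkappa}$ for $f\in W^{\bar r}_{\bar p}$.

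Thus $f=\sum_{m\ge1}f_m$, where $f_m=f*(\varphi_{\bar N(m)}-\varphi_{\bar N(m-1)})$ and $\|f_m\|_{L_{\bar p}}\lesssim2^{-m\varkappa}$. Take $\chi\in C_0^\infty(-1/2,1/2)$ equal to $1$ on $[-1/4,1/4]$. Then $f_m=\mathcal R_{\bar N}\mathcal E_{\bar N}f_m$, and (12) gives
$$d_{\sum n_m}(W^{\bar r}_{\bar p},L_{\bar q})\lesssim\sum_m\delta_m(n_m).$$
Choose $\varepsilon>0$ with $(1+\varepsilon)\omega<\lambda$. Put $n_m=N$ for $m\le m_0$, and $n_m=\lfloor2^{m_0-\varepsilon(m-m_0)}\rfloor$ for $m>m_0$. The total dimension is $\lesssim2^{m_0}$, and the sum is $\lesssim2^{-m_0\lambda}m_0^\tau$. ∎

**Proof of Theorem 2.** With $E$ from Corollary 1, we have $2^{-m\varkappa}\bar N^{\bar a-\bar\gamma}E\asymp2^{-m\theta_*}$. Taking $\beta=(1,\dots,1)$ shows that $d_0(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})\le NE$. The upper estimate follows from Corollary 1 and Lemma 6 with $\omega=1$. For the lower estimate, take $m=\lceil\log2n\rceil$ in Lemma 6. ∎

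From now on the hypotheses of Theorem 3 are in force, and $m$ is large. Put
$$\ell=\lceil\ln N\rceil,\qquad k_*=\ell^{(\gamma_3-1/2)/(\gamma_1-\gamma_3)},\qquad F=k_*^{\gamma_1-a_1}N_2^{\gamma_2-a_2}=\ell^\sigma N_2^{\gamma_2-a_2}.$$
The conditions on $\bar r$ give $6N_2^{16}\le N_1$ and $N_1^2\ell\le N_3$.

**Lemma 7.** $d_{\lfloor N/2\rfloor}(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})\gtrsim F$.

**Proof.** Let $\dim L\le N/2$, and let $Q$ be the orthogonal projection onto $L^\perp$. Put $y_s=2/q_s'$, so that $0\le y_1<y_3<y_2\le1$. Define $\eta$, $T$ and $k$ by
$$\eta^{y_2-y_3}=1/4,\qquad\eta^T=1/N_2,\qquad k=\lfloor T^{(1-y_3)/(y_3-y_1)}\rfloor.$$
Then $T\asymp\ell$, $k\asymp k_*$ and $1\le k\le N_2/4$.

*Step 1: columns that barely overlap.* At least a third of all points satisfy $Q_{ii}\ge1/4$. Hence some $2$-block contains a family $\mathcal V$ of at least $N_2/6$ blocks of level $1$, each with at least $N_1/6$ such points.

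Say that $i$ and $i'$ *interfere* if $|Q_{li}|\ge N_2^{-3}$ and $|Q_{li'}|\ge N_2^{-3}$ for some $l$. Each row and each column of $Q$ has at most $N_2^6$ entries of this size. So a point interferes with at most $N_2^{12}$ points. Since $N_2^{16}\le N_1/6$, we can greedily choose sets $X_v\subset v$, $v\in\mathcal V$, each consisting of $N_2^3$ points with $Q_{ii}\ge1/4$, so that no two chosen points interfere.

*Step 2: columns with similar patterns.* For a point $i$ and a $1$-block $w$, let $b_{iw}=\max_{l\in w}|Q_{li}|$. Then $\sum_wb_{iw}^2\le1$. Put
$$Y_i=\{(w,h):\ h\in\mathbb N,\ 2^h<Tb_{iw}^2\le2^{h+1}\}.$$
Form a random set $Z$ by including each pair $(w,h)$, $1\le h\le\log T$, independently with probability $\eta^h$. Since $\sum_{(w,h)\in Y_i}h\le T$, we have $\mathsf P(Y_i\subset Z)\ge1/N_2$.

We use a planting argument, familiar from proofs of the spread lemma [20]. Choose $i_v\in X_v$ uniformly and independently of $Z$. The law of $Z\cup Y_{i_v}$ has, with respect to the law of $Z$, the density
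$$Z'\mapsto\frac1{|X_v|}\sum_{i\in X_v}\frac{\mathbf 1[Y_i\subset Z']}{\mathsf P(Y_i\subset Z)}\ \le\ N_2^{-2}\,\#\{i\in X_v:Y_i\subset Z'\}.$$
Hence the probability that fewer than $k$ points $i\in X_v$ satisfy $Y_i\subset Z\cup Y_{i_v}$ is at most $kN_2^{-2}\le1/(4N_2)$.

Moreover, $\eta^hN_2\ge N_2T^{-C}$ for all $h\le\log T$. By Theorem C and a union bound, we can fix $Z$ and the points $i_v$ with two properties:

- each $X_v$ contains $k$ points $i$ with $Y_i\subset Z\cup Y_{i_v}$;
- for each $h$, every $2$-block has at most $6\eta^hN_2$ children $w$ with $(w,h)\in Z$.

Let $S$ consist of $k$ such points from each $X_v$, and put $z=Q\mathbf 1_S$. Since $|S|\le N_2^2$, Step 1 gives
$$(\mathbf 1_S,z)\ge|S|\Big(\frac14-\frac1{N_2}\Big)\gtrsim kN_2,\qquad\|z\|_2^2\le kN_2,\qquad\|z\mathbf 1_w\|_\infty\le\zeta_w+\frac1{N_2},$$
where $\zeta_w=\max_{i\in S}b_{iw}$.

*Step 3: the dual norm.* By logarithmic convexity,
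$$\|f\|_{\bar q'}\le\|f\|_{2,2,2}^{y_1}\,\|f\|_{\infty,2,2}^{y_3-y_1}\,\|f\|_{\infty,2,\infty}^{y_2-y_3}\,\|f\|_{\infty,\infty,\infty}^{1-y_2}. \tag{17}$$
Split the $1$-blocks into classes. Class $0$ consists of the blocks with $T\zeta_w^2\le2$. Class $h\ge1$ consists of those with $2^h<T\zeta_w^2\le2^{h+1}$ and $(w,h)\in Z$. The other blocks form class $*$. Let $z^h$ and $z^*$ be the corresponding parts of $z$.

For a block $w$ of class $*$, its pair $(w,h)$ belongs to some $Y_{i_v}$. Hence $\zeta_w^2\le2\sum_vb_{i_vw}^2$, and the sum of $\zeta_w^2$ over this class is at most $2N_2$. Since $1/N_2\le T^{-1/2}$, the squares of the four norms of $z^*$ in (17) are $\lesssim kN_2,\ N_2,\ N_2,\ 1$, respectively. Thus $\|z^*\|_{\bar q'}^2\lesssim k^{y_1}N_2^{y_2}$.

For $z^h$, $h\ge0$, these squares are $\lesssim kN_2,\ kN_2,\ \eta^hN_22^h/T,\ 2^h/T$. Therefore
$$\|z^h\|_{\bar q'}^2\lesssim2^{-h}k^{y_3}T^{y_3-1}N_2^{y_2}\le2^{-h}k^{y_1}N_2^{y_2}.$$

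Summing, we get $\|z\|_{\bar q'}\lesssim k^{1-\gamma_1}N_2^{1-\gamma_2}$. By (5), $\operatorname{dist}(\mathbf 1_S,L)\gtrsim k^{\gamma_1}N_2^{\gamma_2}$. Finally, $\|\mathbf 1_S\|_{\bar p}\le k^{a_1}N_2^{a_2}$. ∎

**Lemma 8.** *For integers $1\le k\le N_1$ and $\rho\ge1$, there is a subspace $L$ with $\dim L\lesssim N\rho^{-1/2}$ and the following property. If $S$ is a set of at least $kN_2$ points in one $2$-block, $z\in L^\perp$ and $\|z\|_{\bar q'}\le1$, then*
$$\min_{i\in S}|z_i|\lesssim\rho^3\,\ell^{\gamma_3-1/2}\,k^{\gamma_3-1}N_2^{\gamma_2-1}.$$

**Proof.** If $\rho\ge N_1$, the right-hand side is at least $1$, and $L=\{0\}$ will do.

Otherwise $k\rho\ell\le N_3$. Cover $I$ by at most $2N_3/(k\rho\ell)$ *layers*, each a union of $k\rho\ell$ blocks of level $2$. Split each layer into $\rho\ell$ parts of $k$ such blocks. Partition the layer at random into cells containing one point from each part, using independent uniform numberings of the parts.

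Put $P=kN_2$. Call a family $\mathcal H$ of $1$-blocks of the layer *small* if $|\mathcal H|\le P\ell/(e^4\rho)$. We claim that the partition can be chosen so that, for every small $\mathcal H$, fewer than $P$ cells have more than $\ell$ points in $\bigcup\mathcal H$.

Fix a small $\mathcal H$ and $P$ cell numbers. The number of points of these cells in $\bigcup\mathcal H$ is a sum of independent hypergeometric variables with total mean $|\mathcal H|$. By Theorem C, it reaches $P\ell$ with probability at most $(e^3\rho)^{-P\ell}$. The layer has $P\rho\ell$ blocks of level $1$, so there are at most $(e\rho)^{P\ell}$ small families. There are at most $N^P\le e^{P\ell}$ choices of cells. The claim follows by a union bound.

Define $L^\perp$ by imposing Theorem A, with $b=\ell$, on every cell. Then $\dim L\lesssim N\rho^{-1}\ln(2+\rho)\lesssim N\rho^{-1/2}$.

Take a layer containing $S$, and let $\zeta$ be the average of $\|z\mathbf 1_w\|_\infty$ over its $1$-blocks $w$. By Hölder's inequality, $\zeta\le N_2^{\gamma_2-1}(k\rho\ell)^{\gamma_3-1}$. The family $\mathcal H=\{w:\|z\mathbf 1_w\|_\infty>e^4\rho^2\zeta\}$ is small. The points of $S$ lie in distinct cells, so one of these cells has at most $\ell$ points in $\bigcup\mathcal H$. Applying (6) to it gives
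$$\min_{i\in S}|z_i|\le\ell^{-1/2}\cdot\rho\ell\cdot e^4\rho^2\zeta,$$
which implies the assertion. ∎

**Proof of Theorem 3.** We have $2^{-m\varkappa}\bar N^{\bar a-\bar\gamma}F\asymp2^{-m\vartheta}m^\sigma$. The lower estimate follows from Lemmas 6 and 7 with $m=\lceil\log2n\rceil$. By Lemma 6, the upper estimate will follow from
$$d_n(B^{\bar N}_{\bar p},l^{\bar N}_{\bar q})\lesssim\big(N/(n+1)\big)^6F,\qquad0\le n\le N/2. \tag{18}$$
For $n=0$ this holds because $d_0\le N$ and $F\ge1$. Let $n\ge1$. We apply Lemma 2 with $\nu(\bar k)=\bar k^{-\bar a}$. For dyadic $\bar k$, write $\tau=k_1/k_*$ and $\delta=k_2/N_2$.

First consider those $\bar k$ for which $\tau<\max\{k_3,1/\delta\}$. The bound $e_{\bar k}\le\bar k^{\bar\gamma}$ gives
$$\nu(\bar k)e_{\bar k}\le F\,\tau^{\gamma_1-a_1}\delta^{\gamma_2-a_2}k_3^{\gamma_3-a_3}.$$
The sum over $k_1$ is
$$\lesssim F\,\delta^{(\gamma_2-a_2)-(\gamma_1-a_1)}\,k_3^{\gamma_1+\gamma_3-a_1-a_3}.$$
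By (3), the exponent of $\delta$ is positive and that of $k_3$ is negative. So these $\bar k$ contribute $\lesssim F$ in total.

Now let $\tau\ge\max\{k_3,1/\delta\}$. Put $\varepsilon=(a_1+a_3-1-\gamma_3)/4$, which is positive by (3). Apply Lemma 8 with
$$k=\lfloor k_1\delta\rfloor\ge1,\qquad\rho=\lceil C(N/n)^2\tau^\varepsilon\rceil.$$
For each $k_1$ there are $\lesssim(\log2\tau)^2$ admissible pairs $(k_2,k_3)$. Hence, for large $C$, the sum $L$ of all the resulting subspaces has dimension at most $n$.

A $\bar k$-set has $k_1k_2\ge kN_2$ points in one $2$-block. Since $a_2<\gamma_3$ and $k_3\le\tau$, Lemma 8 gives
$$\nu(\bar k)e_{\bar k}(L)\lesssim F\rho^3\,\tau^{\gamma_3-a_1}\delta^{\gamma_3-a_2}k_3^{1-a_3}\lesssim F\,(N/n)^6\,\tau^{-\varepsilon}.$$
These terms have sum $\lesssim F(N/n)^6$. This proves (18) and the theorem. ∎
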